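# Extremisers for smoothing estimates: non-radial weights, the exact decay threshold, and the sharp radial Mizohata–Takeuchi constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bez and Sugimoto gave a criterion for the existence of extremisers of smoothing estimates with radial weights. We prove an all-or-nothing version that needs no symmetry and allows rough weights. For the Kato smoothing estimate we find the exact rate of decay that rules out extremisers: decay like $e^{-\theta(|x|)}$ does so if and only if $\int_1^\infty\theta(r)r^{-2}dr=\infty$. We also determine the sharp constant in the Mizohata–Takeuchi inequality for radial weights in every dimension, and answer a question of Suzuki on the dependence of optimal constants on the dimension.

## 1. Introduction

Let $d\ge2$. Let $p$ be positively homogeneous of degree one on $\mathbb R^d$, and positive and $C^1$ away from $0$. On $(0,\infty)$, let $\psi\ge0$ be continuous and let $\phi$ be real and $C^1$ with $\phi'\neq0$. Put $m=\psi^2/|\phi'|$. For a measurable weight $w\ge0$, let $\mathcal C=\mathcal C_d(w,m)$ be the best constant in
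$$
\int_{\mathbb R}\int_{\mathbb R^d}w(x)\,\big|\psi(p(D))e^{it\phi(p(D))}f(x)\big|^2\,dx\,dt\le\mathcal C\,\|f\|_2^2. \tag{1}
$$
The left side is first defined when $\hat f$ has compact support in $\mathbb R^d\setminus\{0\}$, and is extended by continuity if $\mathcal C<\infty$. When $0<\mathcal C<\infty$, an *extremiser* is a function $f\ne0$ giving equality.

The *radial case* means that $p(\xi)=|\xi|$ and $w$ is radial. The classical Kato smoothing estimate is the case of constant $m$. For example, $m\equiv1$ for $e^{it|\nabla|}$ and $m\equiv\frac12$ for $|\nabla|^{1/2}e^{it\Delta}$.

Let $\Sigma=\{p=1\}$, $d\sigma=dS/|\nabla p|$ and $Eg(x)=\int_\Sigma e^{ix\cdot\omega}g(\omega)\,d\sigma(\omega)$. Define $A_\rho$ on $L^2(\sigma)$ by
$$
\langle A_\rho g,g\rangle=(2\pi)^{1-d}\rho^{d-1}\int w(x)|Eg(\rho x)|^2dx .
$$
In the radial case, $A_\rho$ multiplies spherical harmonics of degree $k$ by
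$$
\beta_\nu[w](\rho)=2\pi\rho\int_0^\infty J_\nu(\rho r)^2w(r)\,r\,dr,\qquad \nu=\tfrac d2-1+k .
$$
We write $\mathcal N_d$ for the set of these orders $\nu$. Finally, $\|Xw\|_\infty$ denotes the supremum of the integrals of $w$ over lines.

### Previous results

The following results all concern the radial case.

* Extending work of Simon [Si1], Walther [Wa] proved $\mathcal C=\sup_{\nu,\rho}m(\rho)\beta_\nu[w](\rho)$.
* Bez and Sugimoto [BS, Theorem 1.2] proved that an extremiser exists if and only if some $m\beta_\nu[w]$ equals $\mathcal C$ on a set of positive measure.
* Analyticity of $\beta_\nu[w]$ can therefore be used to exclude extremisers. The published version of [BS] proves analyticity for smooth weights under hypotheses that include $\int_0^\infty r^n|w^{(n)}|\,dr\le C^{n+1}n!$ (see also [S1, §1]). Suzuki [S1] proves it for mixtures of Gaussians.
* Barceló–Ruiz–Vega [BRV] and Carbery–Soria [CS] proved the radial Mizohata–Takeuchi conjecture: $\mathcal C_d(w,1)$ is comparable to $\|Xw\|_\infty$. Bez, Saito and Sugimoto [BSS] obtained the optimal relation $\mathcal C_d(w,1)=\|Xw\|_\infty$, with information on extremisers, when $d\ge3$ and $\hat w$ is positive. See also [BS2].
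* Suzuki [S2] proved $\mathcal C_{d+1}(w,m)\le2\,\mathcal C_d(w,m)$. He left open whether $2$ is sharp, and even whether $\mathcal C_{d+1}>\mathcal C_d$ can occur.

### New results

Call $w\geq 0$ *admissible* if $w=w_1+w_2$, where $w_1,w_2$ are real, measurable and satisfy the following.

**(A)** There is $\alpha>0$ such that, for each unit vector $e$, the function $r\mapsto w_1(re)$ extends holomorphically to $|\arg z|<\alpha$ with $|w_1(ze)|\le M(|z|)$. Here $M>0$ is nonincreasing and $\int_0^\infty M(r)\min(r^{d-1},1)\,dr<\infty$.

**(Q)** $\int|w_2(x)|e^{\theta(|x|)}dx<\infty$ for some nondecreasing subadditive $\theta:[0,\infty)\to[0,\infty)$ with $\int_1^\infty\theta(r)r^{-2}dr=\infty$. In the radial case subadditivity is not required.

**Theorem A.** *Let $w$ be admissible, let $m$ be real-analytic on $(0,\infty)$, and suppose $0<\mathcal C<\infty$. Then (1) has an extremiser if and only if $m(\rho)\|A_\rho\|$ is independent of $\rho$. In particular, there is no extremiser if $\liminf_{\rho\to0}m(\rho)<\infty$.*

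Condition (Q) requires no regularity or symmetry. It holds, for instance, whenever $\int |w_2|\,e^{|x|/\log(e+|x|)}dx<\infty$. Condition (A) covers the analyticity criteria of [BS] and [S1]. It also covers finite sums of weights $(1+|B(x-x_0)|^2)^{-s/2}$ with $s>1$ and $B$ invertible. See the end of §2.

The next theorem shows that the integral condition in (Q) cannot be weakened in any dimension.

**Theorem B.** *Let $d\ge2$, $p(\xi)=|\xi|$, $m\equiv1$, and let $\theta:[0,\infty)\to[0,\infty)$ be nondecreasing. The following are equivalent.*

1. *There is a radial weight with $\int we^{\theta(|x|)}dx<\infty$ for which (1) has an extremiser.*
2. $\int_1^\infty\theta(r)r^{-2}dr<\infty$.

*When these hold, $w$ can be taken smooth with $0<w(x)\le e^{-\theta(|x|)}$. If $\theta$ is subadditive, the equivalence also holds with "radial" deleted.*

Thus $\theta(r)=r/\log^\kappa(e+r)$ excludes extremisers exactly when $\kappa\le1$. The 2012 preprint of [BS] (Theorem 1.3 and Corollary 1.4) asserted analyticity and non-existence for all $w\in L^1(0,\infty)$. Theorem B shows that this fails in every dimension, so extra hypotheses such as those of the published version are necessary.

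**Theorem C.** *In the radial case, for every $d\geq2$ and every weight $w$,*
$$
\|Xw\|_\infty\le\mathcal C_d(w,1)\le2\|Xw\|_\infty .
$$
*Both constants are sharp in every dimension. In particular,*
$$
\iint w\,\big||\nabla|^{1/2}e^{it\Delta}f\big|^2dx\,dt\le\|Xw\|_\infty\|f\|_2^2,\qquad
\int w\,|Eg|^2dx\le2(2\pi)^{d-1}\|Xw\|_\infty\|g\|_2^2
$$
*hold for all radial $w\geq0$, with optimal constants.*

The main point is the upper bound, since the lower bound is the familiar high-frequency limit. For non-radial weights no such upper bound holds, by Cairo's counterexample [Ca].

**Theorem D.** *For every $d\ge2$, the constant $2$ in Suzuki's inequality $\mathcal C_{d+1}(w,m)\le2\,\mathcal C_d(w,m)$ is sharp.*

To my knowledge these four theorems are new. For $d=3$, the formula of [BSS] already yields integrable weights with extremisers, namely those with $\hat w\ge0$ compactly supported. That mechanism is special to $d=3$, and our construction is different.

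## 2. Proof of Theorem A

### 2.1. Reduction to a fixed frequency

This step is standard; compare [Ka], [Wa]. With the unitary Fourier transform, put $g_\rho(\omega)=\rho^{(d-1)/2}\hat f(\rho\omega)$, so that $\|f\|_2^2=\int_0^\infty\|g_\rho\|^2d\rho$. By Plancherel's theorem in $t$, the left side of (1) equals $\int_0^\infty m(\rho)\langle A_\rho g_\rho,g_\rho\rangle\,d\rho$.

For fixed $g$, the function $\rho\mapsto m(\rho)\langle A_\rho g,g\rangle$ is lower semicontinuous by Fatou's lemma. Hence
$$
\mathcal C=\sup_{\rho>0}m(\rho)\|A_\rho\|,
$$
and $f\neq0$ is an extremiser if and only if
$$
m(\rho)A_\rho g_\rho=\mathcal Cg_\rho\quad\text{for a.e. }\rho. \tag{2}
$$

Now let $w$ be admissible, and write $A_\rho=A^1_\rho+A^2_\rho$ according to $w=w_1+w_2$. The Agmon–Hörmander estimate [H, Theorem 7.1.26] states that $\int_{|x|<R}|Eg|^2\le CR\|g\|^2$. Summing over dyadic annuli gives, uniformly in $\rho$,
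$$
\rho^{d-1}\int_{|x|>R}M(|x|)|Eg(\rho x)|^2dx\le C\|g\|^2\int_{R/2}^\infty M(r)\,dr. \tag{3}
$$
Also $\|Eg\|_\infty\le C\|g\|$, the function $M(|x|)$ is locally integrable, and $w_2\in L^1$. It follows that
$$
\|A_\rho\|\to0\quad\text{as }\rho\to0. \tag{4}
$$

Fix $\rho_0>0$ and put $Tg=M(|x|/2\rho_0)^{1/2}Eg$. The truncations $1_{|x|<R}T$ are Hilbert–Schmidt, so $T:L^2(\sigma)\to L^2(\mathbb R^d)$ is compact by (3). For complex $z$ near $\rho_0$, the formula
$$
A_z^1=(2\pi)^{1-d}\,T^*\,\frac{z^{-1}w_1(x/z)}{M(|x|/2\rho_0)}\,T
$$
extends $A^1_\rho$ to a holomorphic family of compact operators, since the multiplier is uniformly bounded and holomorphic in $z$.

The operator $A^2_\rho$ is an absolutely convergent integral of rank-one operators:
$$
(A^2_\rho g)(\omega)=(2\pi)^{1-d}\rho^{d-1}\int w_2(x)\,e^{-i\rho x\cdot\omega}Eg(\rho x)\,dx. \tag{5}
$$
So it is trace class and continuous in $\rho$. Therefore $A_\rho$ is compact and norm-continuous.

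### 2.2. A uniqueness lemma

We use the following result ([Be, pp. 396–403]; it is stated in this form in [BNS, §6.1]).

**Beurling's theorem.** *Let $D$ be continuous on a compact interval. Suppose its uniform distance to the polynomials of degree $\le n$ is at most $e^{-t_n}$, where $0\le t_n\uparrow\infty$ and $\sum t_n/n^2=\infty$. If $D$ vanishes on a set of positive measure, then $D\equiv0$.*

**Lemma 1.** *Let $\Delta$ be a disc with real centre, and let $I$ be the concentric closed real interval of half the radius. Let $\theta\geq0$ be nondecreasing with $\int_1^\infty\theta(r) r^{-2}dr=\infty$. Let $D:I\to\mathbb C$, and suppose that for each $L>0$ there is a holomorphic $D_L$ on $\Delta$ with*
$$
|D_L|\le Ce^{cL}\ \text{ on }\Delta,\qquad|D-D_L|\le Ce^{-\theta(L)}\ \text{ on }I .
$$
*Then the zero set of $D$ is either null or all of $I$.*

*Proof.* The function $D$ is continuous, being a uniform limit of the $D_L$. Take $L=\varepsilon n$ with $c\varepsilon\le1/10$. On $I$, the Taylor polynomial of $D_L$ of degree $n$ is within $Ce^{cL}2^{-n}\le Ce^{-n/2}$ of $D_L$. It is therefore within $2Ce^{-t_n}$ of $D$, where $t_n=\min(\theta(\varepsilon n),n/2)$.

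If $t_n=n/2$ infinitely often, then $\sum_{j\ge n}t_j/j^2\ge1/2$ for those $n$. Otherwise $t_n=\theta(\varepsilon n)$ for all large $n$. In both cases $\sum t_n/n^2=\infty$. Apply Beurling's theorem to the real and imaginary parts of $D/2C$. ∎

### 2.3. The dichotomy

**Proposition 2.** *Let $w$ be admissible, $m$ real-analytic and $\lambda>0$. Then the set*
$$
Z_\lambda=\{\rho>0:\lambda\text{ is an eigenvalue of }m(\rho)A_\rho\}
$$
*is either null or all of $(0,\infty)$.*

*Proof.* By connectedness, it suffices to find around each $\rho_0$ an interval $I$ such that $Z_\lambda\cap I$ is null or equals $I$. Put $K^j=\lambda^{-1}mA^j$.

As in the proof of the analytic Fredholm theorem, choose a finite-rank operator $F$ and a small closed disc $\Delta$ about $\rho_0$ on which $\|K^1_z-F\|\le\frac12$. Then $R_z=(1-K_z^1+F)^{-1}$ is holomorphic and has norm at most $2$. Let $I$ be as in Lemma 1. A point $\rho\in I$ lies in $Z_\lambda$ if and only if the Fredholm determinant
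$$
D(\rho)=\det\big(1-R_\rho(F+K^2_\rho)\big)
$$
vanishes.

Let $Y$ be the finite measure space formed by $(\mathbb R^d,|w_2|dx)$ together with $\operatorname{rank}F$ extra atoms of mass one. Write $dy$ for its measure, and set $|y|=0$ on the atoms. By (5),
$$
(F+K^2_\rho)g=\int_Y\ell^y_\rho(g)\,v^y_\rho\,dy ,
$$
where the vectors $v_z^y$ and the functionals $\ell_z^y$ are holomorphic in $z\in\Delta$, with norms at most $Ce^{c|\operatorname{Im}z||y|}$.

The expansion $\det(1-S)=\sum_n(-1)^n\operatorname{tr}\bigwedge^nS$ for trace class $S$ [Si2, Chapter 3] gives, by multilinearity,
$$
D(\rho)=1+\sum_{n\ge1}\frac{(-1)^n}{n!}\int_{Y^n}\det\big[\ell_\rho^{y_i}(R_\rho v_\rho^{y_j})\big]_{i,j=1}^n\,dy_1\cdots dy_n .
$$
Take the exponential factors out of the rows and columns and apply Hadamard's inequality. This gives
$$
\Big|\det\big[\ell_z^{y_i}(R_zv_z^{y_j})\big]\Big|\le C^nn^{n/2}\exp\Big(2c|\operatorname{Im}z|\sum_j|y_j|\Big).
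$$

Define $D_L(z)$ by the same series, with each integral restricted to $\sum_j|y_j|\le L$. The series $\sum C^nn^{n/2}/n!$ converges for every $C$. Hence $D_L$ is holomorphic and $|D_L|\le C'e^{c'L}$ on $\Delta$.

On the omitted region, monotonicity and subadditivity give $\theta(L)\le\sum_j\theta(|y_j|)$. So for $\rho\in I$,
$$
|D(\rho)-D_L(\rho)|\le e^{-\theta(L)}\sum_{n\ge1}\frac{C^nn^{n/2}}{n!}\Big(\int_Ye^{\theta(|y|)}dy\Big)^n\le C''e^{-\theta(L)} .
$$
Lemma 1 now applies.

In the radial case subadditivity is not needed. There $Z_\lambda\cap I$ is the countable union of the zero sets of the functions $1-\langle(K^1_\rho+K^2_\rho)g_k,g_k\rangle$, where $g_k$ is a normalised spherical harmonic of degree $k$. Lemma 1 applies to each of them, with $D_L$ obtained by restricting (5) to $|x|\le L$. ∎

*Proof of Theorem A.* If an extremiser exists, then $Z_{\mathcal C}$ has positive measure by (2). So $Z_{\mathcal C}=(0,\infty)$, and $m(\rho)\|A_\rho\|\equiv\mathcal C$.

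Conversely, suppose $m(\rho)\|A_\rho\|\equiv\mathcal C$. Since $A_\rho$ is compact and nonnegative, the projections $\Pi_\rho=\lim_n(m(\rho)A_\rho/\mathcal C)^n$ are nonzero. They are measurable in $\rho$. So some element $g$ of a fixed orthonormal basis has $\Pi_\rho g\ne0$ on a set of positive measure. Then $g_\rho=e^{-\rho}\Pi_\rho g$ satisfies (2).

The last assertion follows from (4). ∎

### 2.4. Examples of (A)

* Let $P$ be a positive elliptic polynomial of degree $N$, and let $\gamma N>1$. Then $P^{-\gamma}$ satisfies (A), because $|P(ze)-P(|z|e)|\le\frac12P(|z|e)$ in a narrow sector.
* A mixture of Gaussians satisfies $|w(z)|\le w(|z|/2)$ for $|\arg z|<\pi/8$. So (A) holds whenever $\int_0^\infty w(r)\min(r^{d-1},1)\,dr<\infty$.
* Suppose $\int_0^\infty r^n|w^{(n)}|\,dr\le C^{n+1}n!$. The Sobolev inequality on dyadic intervals gives $\sum_j2^j\sup_{[2^j,2^{j+1}]}r^n|w^{(n)}|\le C_1^{n+1}n!$ with $C_1\geq1$. So $w$ extends to the discs $|z-r|\le r/2C_1$. Its suprema $M_j$ over the discs with $r\in[2^j,2^{j+1}]$ satisfy $\sum2^jM_j<\infty$. Take $M(r)=e^{-r}+\sum_{2^{j+2}\ge r}M_j$.

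## 3. Proofs of Theorems C and D

From now on we are in the radial case, and we write $\mathcal C(w)=\mathcal C_d(w,1)=\sup_{\nu\in\mathcal N_d,\,\rho>0}\beta_\nu[w](\rho)$. The integral of $w$ over a line at distance $b$ from the origin is
$$
Xw(b)=2\int_b^\infty \frac{w(r)\,r\,dr}{\sqrt{r^2-b^2}} .
$$
For $w^{\lambda}(r)=\lambda w(\lambda r)$ we have
$$
\beta_\nu[w^\lambda](\rho)=\beta_\nu[w](\rho/\lambda),\qquad Xw^\lambda(b)=Xw(\lambda b). \tag{6}
$$

We use the following classical facts for $2\nu\in\{0,1,2,\dots\}$. All are in [W]; for (8) and (9) see §5.43 and §13.74.
$$
|J_\nu(t)|\le\min\Big(1,\frac{(t/2)^\nu}{\Gamma(\nu+1)}\Big),\qquad\pi tJ_\nu(t)^2=1+\sin(2t-\nu\pi)+O_\nu(1/t), \tag{7}
$$
$$
\frac\pi2J_\nu(r)^2=\int_0^r\frac{J_{2\nu}(2b)}{\sqrt{r^2-b^2}}\,db, \tag{8}
$$
$$
\frac\pi2J_\nu(r)^2<\frac1{\sqrt{r^2-\nu^2}}\qquad(r>\nu). \tag{9}
$$
By (8) and Fubini's theorem, every real $w$ with $\int_0^\infty|w|\,r\,dr<\infty$ satisfies
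$$
\beta_\nu[w](\rho)=2\rho\int_0^\infty J_{2\nu}(2\rho b)\,Xw(b)\,db. \tag{10}
$$

### 3.1. The upper bound

The idea is to replace the oscillating density in (8) by a probability measure.

**Proposition 3.** *For each such $\nu$ there is a probability measure $\tau_\nu$ on $[0,\infty)$ such that*
$$
\frac\pi2J_\nu(r)^2\le\int_{[0,r)}\frac{d\tau_\nu(b)}{\sqrt{r^2-b^2}}\qquad\text{for all }r>0 .
$$

*Proof.* For $\nu=0$, take the point mass at $0$ and use (9).

Otherwise let $n=2\nu\geq1$, and let $t_0$ be the first positive zero of $J_n'$. Then $J_n>0$ on $(0,t_0]$. Bessel's equation $(tJ_n')'=-(t-n^2/t)J_n$ gives $\int_0^{t_0}(t-n^2/t)J_n\,dt=0$. Since $2(t-n)=(t-n^2/t)+(t-n)^2/t$, we obtain
$$
\int_0^{t_0}(t-n)J_n(t)\,dt>0 .
$$
Put $b_0=t_0/2$ and $d\tau^0=1_{(0,b_0)}(b)J_n(2b)\,db$. This is a positive measure whose barycentre exceeds $\nu$. In particular $b_0>\nu$. Let $a$ be its mass.

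The function $k_r(b)=(r^2-b^2)^{-1/2}$ is increasing and convex on $[0,r)$. By Jensen's inequality, (8) and (9),
$$
a\,k_{b_0}(\nu)\le\int k_{b_0}\,d\tau^0=\frac\pi2J_\nu(b_0)^2<k_{b_0}(\nu).
$$
Thus $a<1$, and $\tau_\nu=\tau^0+(1-a)\delta_{b_0}$ is a probability measure whose barycentre exceeds $\nu$.

For $r\le b_0$ the claimed inequality is the identity (8). For $r>b_0$, Jensen's inequality and (9) give $\int k_r\,d\tau_\nu\ge k_r(\nu)>\frac\pi2J_\nu(r)^2$. ∎

By Tonelli's theorem,
$$
\beta_\nu[w](\rho)\le2\int Xw(b/\rho)\,d\tau_\nu(b)\le2\|Xw\|_\infty. \tag{11}
$$
This is the upper bound in Theorem C.

### 3.2. The lower bound

**Lemma 4.** *Let $0\le w\in C_c^\infty(0,\infty)$. Then $\sup_{\nu\in\mathcal N_d}\beta_\nu[w](\rho)$ tends to $0$ as $\rho\to0$, and to $\|Xw\|_\infty$ as $\rho\to\infty$.*

*Proof.* The first limit follows from $|J_\nu|\le1$.

For the second, $h(b)=\int_{\mathbb R}w(\sqrt{b^2+s^2})\,ds$ is smooth, is supported in some interval $[-R,R]$, and equals $Xw$ for $b\geq0$. Write $h(b)=\int H(s)e^{-isb}ds$ with $H$ Schwartz, and let $n=2\nu$. For $\operatorname{Re}q>0$ we have [W, §13.2]
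$$
\int_0^\infty e^{-qt}J_n(t)\,dt=\frac{(\sqrt{1+q^2}-q)^n}{\sqrt{1+q^2}} .
$$
This has modulus at most $|1-(\operatorname{Im}q)^2|^{-1/2}$. Letting $\operatorname{Re}q\downarrow0$, (10) and dominated convergence give
$$
\beta_\nu[w](\rho)=\int H(s)\,\kappa_n(s/2\rho)\,ds .
$$
Here $|\kappa_n(u)|\le|1-u^2|^{-1/2}$, and $\kappa_n(u)=(1-u^2)^{-1/2}e^{-in\arcsin u}$ for $|u|<1$.

Let $\rho\geq1$ and $n\le\rho^2$. For $|s|\le\rho$ we have $|\kappa_n(s/2\rho)-e^{-ins/2\rho}|\le C(s^2+|s|^3)/\rho$. The range $|s|>\rho$ contributes $O(1/\rho)$. Hence $\beta_\nu[w](\rho)=h(\nu/\rho)+O(1/\rho)$, uniformly for $n\le\rho^2$. The corresponding points $\nu/\rho$ become dense in $[0,R]$.

For $n>\rho^2$, (7) and (10) give $\beta_\nu[w](\rho)\le C\rho(eR/\rho)^n$, which tends to $0$ uniformly. ∎

So $\mathcal C(w)\ge\|Xw\|_\infty$ for these weights.

Next let $w$ be bounded with compact support in $(0,\infty)$. Put $w_\varepsilon=\int w^\lambda\zeta_\varepsilon(\lambda)\,d\lambda\in C_c^\infty(0,\infty)$, where $\zeta_\varepsilon\geq 0$ is a smooth, compactly supported approximate identity at $\lambda=1$. By (6) and the continuity of $Xw$,
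$$
\mathcal C(w)\ge\mathcal C(w_\varepsilon)\ge Xw_\varepsilon(b)\to Xw(b).
$$
The lower bound for general $w$ follows by monotone convergence.

### 3.3. Sharpness

Fix a small $\varepsilon>0$ and $V\in C_c^\infty(0,1)$ with $0\le V\le1$ and $\int V\ge1-\varepsilon$. Then $2(1-\varepsilon)\le XV(0)\le\|XV\|_\infty\le2$.

*The constant 1.* By (11), $\sup_\nu\beta_\nu[V]\le4$. By Lemma 4, this supremum is at most $2+\varepsilon$ outside a compact interval $I\subset(0,\infty)$. Choose $\lambda_1,\dots,\lambda_N$ so that the intervals $\lambda_jI$ are disjoint, and let $w=\sum_jV^{\lambda_j}$. By (6),
$$
\mathcal C(w)\le N(2+\varepsilon)+4,\qquad Xw(0)\ge2N(1-\varepsilon).
$$
Let $N\to\infty$ and then $\varepsilon\to0$.

*The constant 2.* Fix an order $\nu$. Let $P\ge0$ be smooth and $\pi$-periodic with mean one, supported where $\sin(2t-\nu\pi)\ge1-\varepsilon$ and $|\cos(2t-\nu\pi)|\le\varepsilon$. Put
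$$
u_R(r)=R^{-1}V(r/R)P(r).
$$
By (7), for each fixed order $\mu$,
$$
\lim_{R\to\infty}\beta_\mu[u_R](1)=2\Big(\int V\Big)\frac1\pi\int_0^\pi P(t)\big(1+\sin(2t-\mu\pi)\big)dt. \tag{12}
$$
For $\mu=\nu$ this limit is at least $2(1-\varepsilon)(2-\varepsilon)\geq 4-6\varepsilon$.

On the other hand, for $0\le b\le1$,
$$
Xu_R(Rb)=\int_0^1\frac{2r\,1_{r>b}}{\sqrt{r^2-b^2}}\,V(r)P(Rr)\,dr .
$$
The kernels here depend continuously on $b$ in $L^1(0,1)$, so they form a compact set. Also $P(R\,\cdot)\to1$ weak-$*$ in $L^\infty$. Hence $Xu_R(Rb)\to XV(b)$ uniformly in $b$, and
$$
\lim_{R\to\infty}\|Xu_R\|_\infty=\|XV\|_\infty\le2. \tag{13}
$$
Taking $\nu\in\mathcal N_d$ and letting $\varepsilon\to0$ completes the proof of Theorem C. ∎

### 3.4. Proof of Theorem D

Use the weights $u_R$ with $\nu=(d-1)/2\in\mathcal N_{d+1}$. For $\mu\in\mathcal N_d$ we have $\sin(2t-\mu\pi)=\pm\cos(2t-\nu\pi)$, so the limit (12) is at most $2+2\varepsilon$.

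Set $L_0=0$. Given $L_{j-1}$, use (12) and (13) to choose $R_j$ such that

* $\|Xu_{R_j}\|_\infty\le3$ and $\beta_\nu[u_{R_j}](1)\ge4-7\varepsilon$;
* $\beta_\mu[u_{R_j}](1)\le2+3\varepsilon$ for all $\mu\in\mathcal N_d$ with $\mu\le L_{j-1}$.

Then use (7) to choose $L_j>L_{j-1}$ with $\beta_\mu[u_{R_j}](1)\le2$ for all $\mu>L_j$.

Each $\mu$ lies in at most one interval $(L_{j-1},L_j]$, and for that $j$ the bound (11) gives $\beta_\mu[u_{R_j}](1)\le6$. So $w=\sum_{j=1}^Nu_{R_j}$ satisfies
$$
\sup_{\mu\in\mathcal N_d}\beta_\mu[w](1)\le N(2+3\varepsilon)+6,\qquad\beta_\nu[w](1)\ge N(4-7\varepsilon).
$$

By §2.1, $\|A_\rho\|$ is continuous in $\rho$. Choose a continuous $m$ with $0\le m\le m(1)=1$, supported sufficiently close to $1$. Then
$$
\mathcal C_d(w,m)\le N(2+3\varepsilon)+7,\qquad\mathcal C_{d+1}(w,m)\ge N(4-7\varepsilon).
$$
Let $N\to\infty$ and then $\varepsilon\to0$. ∎

## 4. Proof of Theorem B

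If the integral diverges, Theorem A with $w_1=0$ excludes extremisers. This holds for radial weights, and for all weights when $\theta$ is subadditive.

Suppose now that $\int_1^\infty\theta(r) r^{-2}dr<\infty$. It suffices to construct a smooth radial weight with $0<w\le Ce^{-\theta(|x|)}$ that has an extremiser. Indeed, we may divide $w$ by $C$, and we may first replace $\theta$ by $\theta+\sqrt r$ to obtain the integrability condition.

We start from a weight whose optimal constant is reached in a single order $\nu$, at a finite frequency. We then flatten that maximum exactly, using a perturbation dominated by a positive envelope $W$.

### Step 1. A weight with a gap

**Lemma 5.** *There are $0\le w_0\in C_c^\infty(0,\infty)$, an order $\nu\in\mathcal N_d$, a compact interval $I\subset(0,\infty)$ and $\gamma>0$ such that, for $\mu\in\mathcal N_d$,*
$$
\beta_\mu[w_0](\rho)\le\mathcal C(w_0)-\gamma\qquad\text{whenever }\mu\ne\nu\text{ or }\rho\notin I. \tag{14}
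$$

*Proof.* By §3.3 there is $0\le u\in C_c^\infty(0,\infty)$ with $\mathcal C(u)>\|Xu\|_\infty$. By Lemma 4, $\sup_\mu\beta_\mu[u]$ stays a fixed amount below $\mathcal C(u)$ outside some compact interval $I$. On $I$ we have $\beta_\mu[u]\to0$ uniformly as $\mu\to\infty$, by (7). So the supremum $\mathcal C(u)$ is attained. Let $\nu$ be the least order attaining it, say at $\rho_1\in I$.

Take a nonzero $0\le v\in C_c^\infty(0,\infty)$ supported sufficiently near $0$. By (7) and the fact that $J_\nu(t)\sim c\,t^\nu$ at $0$,
$$
\beta_\mu[v](\rho)\le\tfrac12\beta_\nu[v](\rho_1)\qquad(\mu\ge\nu+1,\ \rho\in I).
$$
Let $w_0=u+tv$ with $t>0$. Then $\mathcal C(w_0)\ge\mathcal C(u)+t\beta_\nu[v](\rho_1)$, which gives a gap for $\mu>\nu$ and $\rho\in I$.

For $\rho\notin I$, and for the finitely many $\mu<\nu$, the weight $u$ already has a gap. By (11), this gap persists for small $t$. ∎

### Step 2. An envelope and a cutoff

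**Lemma 6.** *Let $\Theta\ge0$ be nondecreasing with $\int_1^\infty\Theta(r) r^{-2}dr<\infty$. There are $0<a_1\le a_2\le\cdots$ with $\sum1/a_j\le\frac14$ such that, for every $K\geq1$,*
$$
\prod_j\min(1,a_j/s)\le C_Ke^{-\Theta(Ks)}\qquad(s>0).
$$

*Proof.* We may assume $\Theta$ is unbounded. Choose $R_l\ge l$ with $\int_{R_l}^\infty\Theta(lr)r^{-2}dr\le2^{-l-2}$. Put
$$
\Theta^*(r)=\sum_{l\ge1}\Theta(lr)1_{r\ge R_l},\qquad a_j=\inf\{r:\Theta^*(r)\ge j\}.
$$
Then $\sum1/a_j=\int_0^\infty\lfloor\Theta^*(r)\rfloor r^{-2}dr\le\frac14$.

At least $\Theta^*(s/e)-1$ of the $a_j$ are at most $s/e$, so the product is at most $e^{1-\Theta^*(s/e)}$. Finally, $\Theta^*(s/e)\ge\Theta(Ks)$ for large $s$. ∎

*The envelope.* Let $(c_j)$ be the sequence given by Lemma 6 for $\theta$, and define
$$
W(r)=\prod_j(1+r^2/c_j^2)^{-1}.
$$
This is a smooth positive function of $r^2$. It decreases on $[0,\infty)$, faster than any power. For each $\delta\in(0,1)$,
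$$
W(\delta r)\le C_\delta e^{-\theta(r)}. \tag{15}
$$
Also $\int_0^\infty\log(1/W(r))\,r^{-2}dr=\pi\sum1/c_j<\infty$.

We have $W(r)=\mathbb E\,e^{-Sr^2}$, where $S=\sum_jS_j/c_j^2$ and the $S_j$ are independent standard exponential random variables. Moreover $\mathbb E\,S^{-1/2}=\frac2{\sqrt\pi}\int_0^\infty W<\infty$. Weber's integral [W, §13.31] gives
$$
\beta_\nu[W](\rho)=\pi\sqrt2\;\mathbb E\big[S^{-1/2}\zeta^{1/2}e^{-\zeta}I_\nu(\zeta)\big],\qquad\zeta=\frac{\rho^2}{2S},
$$
where $I_\nu$ is the modified Bessel function. The function $\zeta^{1/2}e^{-\zeta}I_\nu(\zeta)$ is bounded for $|\arg\zeta|\le\pi/4$. Therefore
$$
\beta_\nu[W]\text{ extends to a bounded holomorphic function on }|\arg z|<\pi/8. \tag{16}
$$

*The cutoff.* Let $(a_j)$ be the sequence given by Lemma 6 for $\Theta(r)=\log\big((1+r)/W(r)\big)$. Following the classical construction [H, §1.3], let $\chi$ be the convolution of $1_{[-3/4,3/4]}$ with all the functions $a_j1_{[-1/(2a_j),\,1/(2a_j)]}$.

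Then $\chi\in C_c^\infty(-1,1)$, $0\le\chi\le1$, $\chi=1$ on $[-\frac12,\frac12]$, and $|\chi^{(l)}|\le2^la_1\cdots a_l$. Also $a_j\ge j$, because $j/a_j\le\sum_i1/a_i$.

Let $g$ be holomorphic and bounded in $|z|<2$. Cauchy's estimates give $|g^{(l)}|\le l!\,\|g\|_\infty$ on $[-1,1]$. By Leibniz's rule, $|(\chi g)^{(l)}|\le3^la_1\cdots a_l\|g\|_\infty$. Integrate by parts $l$ times, optimise in $l$, and use Lemma 6 with $K=3$. This gives
$$
\Big|\int\chi(s)g(s)e^{is\xi}ds\Big|\le2\|g\|_\infty\prod_j\min\Big(1,\frac{3a_j}{|\xi|}\Big)\le C\|g\|_\infty\frac{W(|\xi|)}{1+|\xi|}. \tag{17}
$$

### Step 3. Prescribing $\beta_\nu$ locally

Let $\rho_*\in I$ and $0<\delta<\frac14\min(1,\min I)$. Put
$$
U=\{z:|z-\rho_*|<2\delta\},\qquad\chi_\delta(\rho)=\chi\big((\rho-\rho_*)/\delta\big).
$$
Let $\mathcal H$ be the real Banach space of bounded holomorphic functions on $U$ that are real on $U\cap\mathbb R$, with the supremum norm.

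**Lemma 7.** *There are linear maps $G\mapsto v_G$ and $G\mapsto e_G$ on $\mathcal H$ with the following properties. The function $v_G$ is real, smooth and radial on $\mathbb R^d$. The function $e_G$ is entire and real on $\mathbb R$. Moreover:*

1. $\beta_\nu[v_G]=\chi_\delta G-e_G$ *on* $(0,\infty)$;
2. $|v_G(r)|\le C\delta^{1/2}\|G\|\,W(\delta r)$;
3. $|e_G|\le C\delta\|G\|$ *on* $I\cup U$.

*The constant $C$ is independent of $\delta$, $\rho_*$ and $G$.*

*Proof.* Let $n=2\nu$, which is an integer, and set
$$
h_0(b)=2b\int\chi_\delta(\rho)G(\rho)J_n(2\rho b)\,d\rho .
$$
On $[0,2]$ we have $|h_0|\le C\delta\|G\|$.

By Hankel's asymptotics [W, §7.2], $J_n(t)=\sum_\pm e^{\pm it}q_\pm(t)$, where the $q_\pm$ are holomorphic in $\operatorname{Re}t>0$. They and their derivatives are $O(|t|^{-1/2})$ for $\operatorname{Re}t\ge\min I$. So for $b\ge1$,
$$
\partial_b^l\big[bJ_n(2\rho b)\big]=\sum_\pm e^{\pm2i\rho b}Q_{l,\pm}(\rho,b),
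$$
where $Q_{l,\pm}$ is holomorphic in $\rho\in U$ and bounded by $C_lb^{1/2}$. Substitute $\rho=\rho_*+\delta s$ and apply (17) with $\xi=\pm2\delta b$. Since $W$ is decreasing,
$$
|h_0^{(l)}(b)|\le C_l\,\delta\|G\|\,\frac{b^{1/2}W(\delta b)}{1+\delta b}\qquad(b\ge1,\ l\ge0). \tag{18}
$$
Since $\chi_\delta G\in C_c^\infty(0,\infty)$, Hankel's inversion formula gives
$$
2\rho\int_0^\infty J_n(2\rho b)h_0(b)\,db=\chi_\delta(\rho)G(\rho). \tag{19}
$$

Fix a smooth $\eta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $h=(1-\eta)h_0$ vanishes on $[0,1]$ and also satisfies (18). Define
$$
v_G(r)=-\frac1\pi\int_r^\infty\frac{h'(b)\,db}{\sqrt{b^2-r^2}},\qquad e_G(z)=2z\int_0^2J_n(2zb)\,\eta(b)h_0(b)\,db .
$$
Property 3 is immediate.

Write $h'(b)/b=k(b^2)$. Then $k$ is smooth with rapidly decreasing derivatives, and $v_G(r)=-\frac1\pi\int_0^\infty k(r^2+s^2)\,ds$. So $v_G$ is smooth on $\mathbb R^d$.

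From (18) and $b^2-r^2\ge b(b-r)$,
$$
|v_G(r)|\le C\delta\|G\|W(\delta r)\int_r^\infty\frac{db}{(b-r)^{1/2}(1+\delta(b-r))}=C\pi\delta^{1/2}\|G\|W(\delta r).
$$
This is property 2.

Finally, $Xv_G=h$ by Abel's inversion formula. So (10) and (19) give property 1. ∎

### Step 4. Flattening the maximum

Recall that $W^\delta(r)=\delta W(\delta r)$. By (6) and (11), we can fix $\varepsilon>0$ such that $\varepsilon\beta_\mu[W^\delta](\rho)\le\gamma/4$ for all $\mu$, $\rho$ and $\delta$. Put
$$
F_\delta(\rho)=\beta_\nu[w_0+\varepsilon W^\delta](\rho)=\beta_\nu[w_0](\rho)+\varepsilon\beta_\nu[W](\rho/\delta).
$$
The first term is entire. By (16), $F_\delta$ is holomorphic and bounded on a fixed complex neighbourhood of $I$, uniformly in $\delta$.

By (14), $F_\delta\le\mathcal C(w_0)-3\gamma/4$ off $I$, while $\max_IF_\delta\ge\mathcal C(w_0)$. So $F_\delta$ attains its maximum over $(0,\infty)$ at some $\rho_*\in I$, and $F_\delta'(\rho_*)=0$. Use this $\rho_*$ in Step 3, and set
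$$
\Lambda=F_\delta(\rho_*)+\delta^2 .
$$
By Taylor's theorem, $\|\Lambda-F_\delta\|_{\mathcal H}\le C\delta^2$ for small $\delta$.

By property 3 of Lemma 7, the map $G\mapsto e_G$ has norm at most $\frac12$ on $\mathcal H$ for small $\delta$. Hence there is $G\in\mathcal H$ with
$$
G=\Lambda-F_\delta+e_G\ \text{ on }U,\qquad\|G\|\le C\delta^2. \tag{20}
$$
Define
$$
w=w_0+\varepsilon W^\delta+v_G .
$$
By property 2, $|v_G|\le C\delta^{3/2}W^\delta$. So for small $\delta$,
$$
w_0+\tfrac\varepsilon2W^\delta\le w\le w_0+2\varepsilon W^\delta .
$$
Thus $w$ is smooth and strictly positive, and $w\le C_\delta e^{-\theta}$ by (15).

It remains to compute $\mathcal C(w)$. If $\mu\ne\nu$ or $\rho\notin I$, then (14) and the choice of $\varepsilon$ give
$$
\beta_\mu[w](\rho)\le\mathcal C(w_0)-\gamma/2<\Lambda .
$$
For the order $\nu$, property 1 and (20) give
$$
\Lambda-\beta_\nu[w]=(1-\chi_\delta)(\Lambda-F_\delta+e_G)\quad\text{on }(0,\infty).
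$$
On $I$ the last factor is at least $\delta^2-C\delta^3$, which is positive for small $\delta$.

Therefore $\mathcal C(w)=\Lambda$, and $\beta_\nu[w](\rho)=\Lambda$ whenever $|\rho-\rho_*|\le\delta/2$. Let $g\neq0$ be a spherical harmonic of degree $\nu+1-d/2$. By (2), $g_\rho=1_{|\rho-\rho_*|\le\delta/2}\,g$ defines an extremiser. This proves Theorem B. ∎

**Remark.** I do not know whether subadditivity of $\theta$ can be dropped for non-radial weights. It is used only in the estimate of $D-D_L$ in Proposition 2.
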